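\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\title{An $n^2/7$ bound for diameter-$3$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Now that Das and Fox have proved the Murty--Simon conjecture, the first open case of the extremal problem for diameter-critical graphs is diameter $3$. Krishnamoorthy and Nandakumar conjectured that the maximum number of edges is about $n^2/8$, and the best upper bound has been $n^2/6+o(n^2)$, due to Loh and Ma. We prove the bound $n^2/7+o(n^2)$. For each fixed diameter $k\ge3$ the proof gives $n^2/(2k+1)+o(n^2)$, improving a theorem of Wang, Zhang and Zhu.
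\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{diameter-$k$-critical} if its diameter is $k$ and removing any one edge makes the diameter larger (possibly infinite). The question of how many edges such a graph can have has been studied since the 1960s and 1970s. For $k=2$, the Murty--Simon conjecture predicted the answer $\lfloor n^2/4\rfloor$, which strengthens Mantel's theorem. F\"uredi \cite{Fur92} confirmed this for large $n$, and Das and Fox \cite{DF26} recently did so for every $n$.

For $k\ge3$, even the leading constant is unknown. Caccetta and H\"aggkvist \cite{CH79} proposed an answer in 1979. Krishnamoorthy and Nandakumar \cite{KN81} then found a better construction, which they conjectured to be optimal. Take about $n/(2k-2)$ disjoint paths on $k-1$ vertices, join their first vertices to one new vertex, and join their last vertices to all the vertices not yet used. This gives $n^2/(4k-4)+O(n)$ edges. For $k=3$ this is about $n^2/8$, and Loh and Ma \cite{LM16} observed that a very different graph does equally well: a clique on $n/2$ vertices with a pendant edge at each vertex.

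Loh and Ma \cite{LM16} also proved the upper bounds $n^2/6+o(n^2)$ for $k=3$ and $3n^2/k$ in general. Wang, Zhang and Zhu \cite{WZZ24} improved the second bound to $n^2/(2k)+o(n^2)$.

The constant $1/(2k)$ is a natural barrier. An edge at the end of a critical path of length $k$ is responsible for $k$ pairs of vertices, and there are about $n^2/2$ pairs in all. For digraphs this count is tight. Take $n/k$ disjoint directed paths on $k$ vertices, and add an arc from each vertex to the first vertex of every other path. The result is diameter-$k$-critical and has $n(n-1)/k$ arcs. In this paper we get past the barrier for undirected graphs.

\begin{theorem}\label{thm:main}
Every $n$-vertex diameter-$3$-critical graph has at most $n^2/7+o(n^2)$ edges. More generally, for each fixed $k\ge3$, every $n$-vertex diameter-$k$-critical graph has at most $n^2/(2k+1)+o(n^2)$ edges.
\end{theorem}

For $k=3$ this closes more than half of the gap between $1/6$ and $1/8$. It falls short of the conjectured constant $1/8$, which we were not able to prove.

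Theorem \ref{thm:main} follows from two lemmas, one about distances and one about degrees. To state them, define a \emph{marked graph} $(D,S)$ to be a graph $D$ with a set $S$ of edges, each of which has a direction and lies in no triangle of $D$. We write $N(v)$ and $d(v)$ for neighborhoods and degrees \emph{in $D$}, and $\Delta(T)$ for the largest degree of a vertex in a triangle $T$ of $D$. For a non-isolated vertex $v$, let $\sigma(v)$ be the fraction of its edges that lie in $S$, and let $\pi(v)$ be the fraction that lie in $S$ and point away from $v$. Put
\[
\Phi=\sum_{a}\sum_{b\in N(a)}\frac{|N(b)\setminus N(a)|}{d(a)},\qquad
\Psi=\sum_T\frac1{\Delta(T)},\qquad
\Xi=\sum_{(v\to u)\in S}\ \sum_{z\in N(v)}\frac{2-\pi(u)}{\max\{d(v),d(z)\}}.
\]

\begin{lemma}\label{lem:count}
Fix $k\ge3$, and let $G$ be an $n$-vertex diameter-$k$-critical graph. There is a marked graph $(D,S)$, with $D$ obtained from $G$ by deleting $o(n^2)$ edges, such that
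\[
2k\,e(D)-2|S|+0.98\,\Phi+3.02\,\Psi+\Xi\le n^2+o(n^2).
\]
\end{lemma}

\begin{lemma}\label{lem:marked}
Every marked graph $(D,S)$ satisfies
\[
0.98\,\Phi+3.02\,\Psi+\Xi\ge e(D)+2|S|.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Lemmas \ref{lem:count} and \ref{lem:marked}]
Together the lemmas give $(2k+1)e(D)\le n^2+o(n^2)$, and $e(G)=e(D)+o(n^2)$.
\end{proof}

We prove Lemma \ref{lem:count} in Section \ref{sec:count} and Lemma \ref{lem:marked} in Section \ref{sec:marked}.

Several ingredients come from earlier work. F\"uredi \cite{Fur92} introduced the use of the Ruzsa--Szemer\'edi theorem to ensure that different edges are responsible for different pairs. This was extended to larger diameters in \cite{LM16,WZZ24}, and our Lemma \ref{lem:clean} is a slightly stronger form of it. The term $\Phi$ counts pairs with a common neighbor, as a lemma of F\"uredi does in those proofs. Finding unused pairs by switching one endpoint of a used pair along an edge is the idea behind the switch exits of Das and Fox \cite{DF26}. The main new points are that triangles also force unused pairs, and that a pair reached from both of its ends can be paid for by a further unused pair.

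\subsection*{AI Statement} The proofs and the text of this paper were produced by an AI system.

\section{Counting spare pairs}\label{sec:count}

In this section we prove Lemma \ref{lem:count}. Fix $k\ge3$ and an $n$-vertex diameter-$k$-critical graph $G$. Distances, paths and walks always refer to $G$. We identify subgraphs of $G$ with their edge sets.

\subsection{Setup and preliminaries}

We say an edge $e$ is \emph{forced} for a pair $\{x,y\}$ if it lies on every shortest path between $x$ and $y$. Suppose this holds, and let $x'$ and $y'$ lie on opposite sides of $e$ on such a path. Then $e$ is also forced for $\{x',y'\}$, since otherwise we could reroute the part between $x'$ and $y'$.

We need the following form of the $(6,3)$-theorem.

\begin{theorem}[Ruzsa--Szemer\'edi \cite{RS78}]\label{thm:rs}
An $n$-vertex graph in which every edge lies in exactly one triangle has $o(n^2)$ edges.
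\end{theorem}

\begin{lemma}\label{lem:clean}
We can delete $o(n^2)$ edges from $G$ to obtain a graph $D$ with the following properties.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item If $e\in D$ is forced for $\{x,y\}$, then no shortest path between $x$ and $y$ contains any other edge of $D$.
\item Every edge of $D$ is forced for at most $\sqrt n$ pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\le\sqrt n$ be a parameter. Each pair has at most $k$ forced edges, so at most $kn^2/K$ edges are forced for more than $K$ pairs. Delete them.

Call an ordered pair $(e,f)$ of distinct remaining edges a \emph{clash} if $e$ is forced for some pair of vertices and $f$ lies on a shortest path between them. Choose a maximal family of clashes in which no edge appears twice, and delete all of its edges. What remains satisfies (D1) and (D2), so we only need to bound the size of the family.

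For each clash in the family, passing to a subpath gives a shortest path $(x,x',\dots,y',y)$ of some length $\ell\in[2,k]$, where $e=xx'$, $f=y'y$, and $e$ is forced for $\{x,y\}$. At most $K$ of these clashes have given values of $(\ell,x',y)$. To see this, fix one of them, with first edge $e=xx'$. The clashes in question have distinct vertices $y'$. Each of these lies after $e$ on a shortest path from $x$ to $y$, so $e$ is forced for each pair $\{x,y'\}$.

We may therefore keep at least a $1/(kK)$ fraction of the family so that $\ell$ is constant and the pairs $(x',y)$ are distinct. Form a tripartite graph on three copies of $V(G)$ by adding the triangle $(x,x',y)$ for each clash kept. Suppose $(x,z,y)$ is any triangle of this graph, and take a clash that contributed the pair $(x,y)$. Then $z$ is adjacent to $x$ in $G$ and $\dist(z,y)=\ell-1$. Since $xx'$ is forced for $\{x,y\}$, we get $z=x'$. So there are no new triangles, and the pairs $(x,y)$ are distinct. The pairs $(x,x')$ and $(x',y)$ are distinct too, so every edge lies in exactly one triangle.

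By Theorem \ref{thm:rs}, the original family has size at most $kK\cdot o(n^2)$. Letting $K$ tend to infinity slowly enough completes the proof.
\end{proof}

For each $e\in D$, choose two vertices whose distance exceeds $k$ once $e$ is removed from $G$, and fix a shortest path $P_e$ between them in $G$. Every walk of length at most $k$ between the ends of $P_e$ uses $e$.

If $P_e$ has length at most $k-1$, then $e$ lies in no triangle of $G$. If it has length at most $k-2$, then $e$ also lies in no $4$-cycle. Two edges of the latter kind cannot share a vertex, as they would form a unique shortest path, contradicting (D1). So there are at most $n/2$ of them, and we delete them from $D$ as well. Properties (D1) and (D2) still hold.

\begin{definition}
Let $e=vu\in D$. If $v$ is an end of $P_e$, we direct $e$ as $v\to u$ and write $P_e=(v,u,x_2,x_3,\dots)$, so that $\dist(v,x_j)=j$. We then call $e$ \emph{long} if $P_e$ has length $k$, and \emph{short} if $P_e$ has length $k-1$. All other edges of $D$ are called \emph{inner} and have no direction.
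\end{definition}

Let $S$ be the set of short edges. Then $(D,S)$ is a marked graph. By appending the rest of $P_e$, we see that
\begin{equation}\label{eq:short}
\text{if $v\to u$ is short, then every walk of length at most $3$ from $v$ to $x_2$ uses $vu$.}
\end{equation}

\subsection{Owned and spare pairs}

We say that $e\in D$ \emph{owns} $\{x,y\}$ if $x$ and $y$ lie on $P_e$ on opposite sides of $e$. In that case $e$ is forced for $\{x,y\}$. So (D1) gives the following rule, which we use throughout:
\begin{equation}\label{eq:rule}
\text{if a shortest path from $x$ to $y$ contains $f\in D$, then only $f$ can own $\{x,y\}$.}
\end{equation}
In particular, no pair has two owners.

Call an ordered pair $(x,y)$ \emph{spare} if $x=y$ or $\{x,y\}$ has no owner. Let $W_j$ be the set of spare ordered pairs at distance $j$, and let $W_{\le2}=W_0\cup W_1\cup W_2$.

A long edge owns $k$ pairs, and a short edge owns $k-1$. An inner edge owns at least $2k-2$ pairs if $P_e$ has length $k$. Otherwise $k\ge4$, and it owns at least $2k-4\ge k$ pairs. Writing $I$ for the set of inner edges that lie in a triangle of $D$, we get
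\begin{equation}\label{eq:pairs}
n^2\ge 2k\,e(D)-2|S|+(2k-4)|I|+|W_{\le2}|+|W_3|.
\end{equation}
It remains to find many spare pairs.

\subsection{Shadows}

Our first spare pairs come from taking an owned pair $\{b,y\}$ and replacing $b$ by a neighbor $a$. We call them \emph{shadows}. For $bc\in D$, let $h(b,c)$ be the number of vertices of $P_{bc}$ on the same side of $bc$ as $c$. For example, a long edge $v\to u$ has $h(v,u)=k$ and $h(u,v)=1$.

\begin{lemma}\label{lem:shadow}
Let $ab\in D$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $y\in N(b)\setminus N(a)$, then $(a,y)\in W_{\le2}$.
\item Let $abc$ be a triangle of $D$, let $2\le j\le h(b,c)$, and let $y$ be the vertex of $P_{bc}$ on the side of $c$ with $\dist(b,y)=j$. Then $\dist(a,y)=j$, and only $ac$ can own $\{a,y\}$. In particular, $(a,y)\in W_j$ if $h(a,c)<j$.
\item If $b\to c$ is short, $c\ne a$, and $y$ is the vertex after $c$ on $P_{bc}$, then $(a,y)\in W_3$.
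\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear if $y=a$ or $ay\in G\setminus D$. Otherwise $(a,b,y)$ is a shortest path with two edges of $D$, so \eqref{eq:rule} applies.

For (ii), there is a path $(a,c,\dots,y)$ of length $j$. A shorter path from $a$ to $y$ would give a shortest path from $b$ to $y$ starting with $ba$, whereas $bc$ is forced. So $(a,c,\dots,y)$ is a shortest path, and \eqref{eq:rule} applies.

For (iii), a path of length at most $2$ from $a$ to $y$ would avoid $b$, and adding $ba$ to it would contradict \eqref{eq:short}. So $(a,b,c,y)$ is a shortest path, and it has two edges of $D$.
\end{proof}

For a triangle $T$ of $D$ and $j\in\{2,3\}$, let $p_j(T)$ be the number of orderings $(a,b,c)$ of its vertices with $h(a,c)<j\le h(b,c)$. Call $T$ \emph{transitive} if its edges are $v\to u$, $v\to z$ and $u\to z$ for some $v,u,z$. Define
\[
\Psi_j=\sum_T\frac{p_j(T)}{\Delta(T)},\qquad \Psi^*=\sum_{T\text{ transitive}}\frac1{\Delta(T)}.
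\]

\begin{corollary}\label{cor:single}
We have $|W_{\le2}|\ge\Phi+\Psi_2$.
\end{corollary}

\begin{proof}
Fix $a$ and $b\in N(a)$, and consider the spare pairs $(a,y)$ given by Lemma \ref{lem:shadow}(i) and by Lemma \ref{lem:shadow}(ii) with $j=2$. They are distinct, since $y$ determines both $\dist(b,y)$ and the owner of $\{b,y\}$. Average over $b\in N(a)$, sum over $a$, and use $d(a)\le\Delta(abc)$.
\end{proof}

\subsection{Exits}

If $(z,x)$ is a shadow, then its reverse $(x,z)$ is also spare, and we would like to count both. The difficulty is that $(x,z)$ may have been counted already. We will show that such collisions produce further spare pairs, which we call \emph{exits}, and that these make up for the loss.

Fix $j\in\{2,3\}$. In this subsection we use short edges only when $j=3$. For a directed edge $e=v\to u$ with $P_e=(v,u,x_2,\dots)$, define a vertex $x_e$, a set $Z_e$, and weights $\omega(e,z)$ for $z\in Z_e$ as follows.
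\begin{itemize}
\item If $e$ is long, let $x_e=x_j$, let $Z_e=\{z: v\to z\text{ and }u\to z\}$, and let $\omega(e,z)=1/\Delta(vuz)$.
\item If $e$ is short, let $x_e=x_2$, let $Z_e=N(v)\setminus\{u\}$, and let $\omega(e,z)=(1-\pi(u))/\max\{d(v),d(z)\}$.
\end{itemize}
By Lemma \ref{lem:shadow}, $(z,x_e)\in W_j$ for every $z\in Z_e$. These are the shadows that we will count twice.

Let $\Gamma_e$ be the bipartite graph between $Z_e$ and $N(x_e)$ in which $z$ is joined to $y$ when $\dist(z,y)=j-1$. Give the edge $zy$ the weight $\omega(e,z)$, and fix a matching $M_e$ of maximum weight in $\Gamma_e$.

\begin{lemma}\label{lem:exit}
Let $e=v\to u$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $e$ is long and $zy\in\Gamma_e$, then either $(v,y)\in W_j$, or $vz$ owns $\{v,y\}$ and $(u,y)\in W_j$.
\item If $e$ is short, then $(v,y)\in W_3$ for all but at most $\sqrt n$ vertices $y\in N(x_e)$.
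\end{enumerate}
\end{lemma}

\begin{proof}
For (i), property (D1) says that the edge $yx_e$ lies on no shortest path from $v$ to $x_e$. So $\dist(v,y)\ge j$, and $(v,z,\dots,y)$ is a shortest path. By \eqref{eq:rule}, either $(v,y)\in W_j$ or $vz$ owns $\{v,y\}$.

In the second case, Lemma \ref{lem:shadow}(ii) shows that $\dist(u,y)=j$ and that only $uz$ can own $\{u,y\}$. But following $P_e$ from $u$ to $x_e$ and then stepping to $y$ also gives a shortest path. It contains the edge $x_ey\in D$, which is not $uz$. So $(u,y)$ is spare.

For (ii), if $\dist(v,y)\le2$, then $e$ is forced for $\{v,y\}$ by \eqref{eq:short}. By (D2), this happens for at most $\sqrt n$ vertices $y$. For all other $y\in N(x_e)$, the path $(v,u,x_e,y)$ is shortest and has two edges of $D$.
\end{proof}

To keep track of overlaps, we place weighted \emph{claims} on the pairs in $W_j$. Each claim on $(a,y)$ has a \emph{sponsor} $b\in N(a)$, and an \emph{anchor} $c\in N(a)$ with $\dist(c,y)=j-1$. There are two kinds of shadow claims and two kinds of exit claims.
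\begin{itemize}
\item[(S1)] For each ordering $(a,b,c)$ of a triangle with $h(a,c)<j\le h(b,c)$, claim the pair $(a,y)$ from Lemma \ref{lem:shadow}(ii), with sponsor $b$, anchor $c$ and weight $1/\Delta(abc)$.
\item[(S2)] For each short $e=v\to u$ and $z\in Z_e$, claim $(z,x_e)$, with sponsor $v$, anchor $v$ and weight $1/\max\{d(v),d(z)\}$.
\item[(E1)] For each long $e=v\to u$ and $zy\in M_e$, claim $(v,y)$ with sponsor $u$ if this pair is spare, and otherwise claim $(u,y)$ with sponsor $v$. The anchor is $z$ and the weight is $\omega(e,z)$.
\item[(E2)] For each short $e=v\to u$ and $zy\in M_e$ with $(v,y)\in W_3$, claim $(v,y)$, with sponsor $u$, anchor $u$ and weight $\omega(e,z)$.
\end{itemize}
Let $L(a,y;c)$ be the total weight of the claims on $(a,y)$ with anchor $c$, and let $L(a,y)=\sum_cL(a,y;c)$.

\begin{lemma}\label{lem:loads}
We have $L(a,y)\le1$ for all $a,y$, and $\sum_yL(a,y;c)\le1$ for all $a,c$.
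\end{lemma}

\begin{proof}
Each claim on $(a,y)$ has weight at most $1/d(a)$. So for the first bound, it is enough to show that at most one claim on $(a,y)$ has a given sponsor $b$. There is at most one such shadow claim, since the owner of $\{b,y\}$ determines it. There is at most one such exit claim, since it comes from the matching $M_{ab}$. It remains to rule out having one of each. Let the exit claim come from $e=v\to u$ and $zy\in M_e$.

\textbf{Case 1} (the exit claim is on $(v,y)$, with sponsor $u$). The shadow claim comes from an edge of $D$ at $u$ which is used by every walk of length at most $j$ from $u$ to $y$. For (S1) this holds because the edge is forced, and for (S2) it is \eqref{eq:short}. Now follow $P_e$ from $u$ to $x_e$ and step to $y$. This walk has length at most $j$. Its only edge at $u$ is $ux_2$, which is not in $D$ by (D1). This is a contradiction.

\textbf{Case 2} (the exit claim is on $(u,y)$, with sponsor $v$). Here the long edge $vz$ owns $\{v,y\}$. So the shadow claim would be of kind (S1) with $(a,b,c)=(u,v,z)$. This is impossible, as $h(u,z)=k\ge j$.

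For the second bound, fix $a$ and $c$, and consider the claims on pairs $(a,y)$ with anchor $c$. A triangle containing $ac$ gives at most one of them, because (S1) requires $h(a,c)<j$ and (E1) requires $h(a,c)=k$. A short edge leaving $c$ gives at most one, of kind (S2). These triangles and short edges correspond to distinct neighbors of $c$, and each of these claims has weight at most $1/d(c)$. So their total weight is at most $1$.

Claims of kind (E2) occur only if $a\to c$ is short, and their total weight is at most $1-\pi(c)$. In that case $ac$ lies in no triangle, so the other claims have total weight at most $\pi(c)$.
\end{proof}

\begin{lemma}\label{lem:double}
We have $|W_2|\ge\Psi_2+\Psi^*$ and $|W_3|\ge\Psi_3+\Psi^*+\Xi-o(n^2)$.
\end{lemma}

\begin{proof}
Let $R(z,x)$ be the sum of $\omega(e,z)$ over all $e$ with $x_e=x$ and $z\in Z_e$. Each term is at most the weight of its own shadow claim on $(z,x)$, so $0\le R(z,x)\le L(z,x)\le1$. Hence every $(x,z)\in W_j$ satisfies
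\[
1\ge L(x,z)+R(z,x)-L(x,z)R(z,x).
\]
Since $W_j$ is closed under reversal, summing gives
\begin{equation}\label{eq:double}
|W_j|\ge\sum_{x,z}L(x,z)+\sum_e\sum_{z\in Z_e}\omega(e,z)-\sum_e\sum_{z\in Z_e}\omega(e,z)L(x_e,z).
\end{equation}

Fix $e$. By Lemma \ref{lem:loads}, the numbers $L(x_e,z;y)$ for $z\in Z_e$ and $y\in N(x_e)$ form a fractional matching in $\Gamma_e$. In a bipartite graph, every fractional matching is a convex combination of matchings. So $\sum_{z\in Z_e}\omega(e,z)L(x_e,z)$ is at most the weight of $M_e$.

If $e$ is long, this weight is exactly the total weight of the exit claims from $e$. If $e=v\to u$ is short, it exceeds that total by at most $\sqrt n/d(v)$, by Lemma \ref{lem:exit}(ii). So the exit claims cover the last sum in \eqref{eq:double}, with no error if $j=2$ and an error of at most $n^{3/2}$ if $j=3$.

What remains is the weight of the shadow claims together with the middle sum. The claims (S1) contribute $\Psi_j$, and the long edges contribute $\Psi^*$ to the middle sum. When $j=3$, the claims (S2) and the short edges in the middle sum contribute all terms of $\Xi$ except those with $z=u$. The missing terms add up to at most $2n$.
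\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Combine Corollary \ref{cor:single} with the first bound of Lemma \ref{lem:double}, using weights $0.98$ and $0.02$, and add the second bound of Lemma \ref{lem:double}. This gives
\[
|W_{\le2}|+|W_3|\ge0.98\,\Phi+\Psi_2+\Psi_3+1.02\,\Psi^*+\Xi-o(n^2).
\]
Let $i(T)$ be the number of inner edges of a triangle $T$. Every edge $e$ has $\sum_{T\ni e}1/\Delta(T)\le1$, so $|I|\ge\sum_Ti(T)/\Delta(T)$. By \eqref{eq:pairs}, it now suffices to check that every triangle $T$ satisfies
\[
p_2(T)+p_3(T)+1.02\cdot\mathbf 1[T\text{ is transitive}]+(2k-4)\,i(T)\ge3.02.
\]

If $i(T)=0$, all three edges are long. Then either $T$ is transitive and $p_2=p_3=1$, or $T$ is a directed cycle and $p_2=p_3=3$. If $i(T)\ge1$, the last term is at least $4$ unless $k=3$ and $i(T)=1$. In that case let $c$ be either endpoint of the inner edge, and let $a,b$ be the other vertices of $T$. One of $h(a,c)$ and $h(b,c)$ is $2$, and the other is $1$ or $3$. So each choice of $c$ contributes $1$ to $p_2+p_3$, and the left side is again at least $4$.
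\end{proof}

\section{Proof of the inequality for marked graphs}\label{sec:marked}

In this section we prove Lemma \ref{lem:marked}. If $D$ is regular and $S$ is empty, the lemma follows at once from counting paths with two edges. The work lies in controlling differences between degrees.

\subsection{Setup and preliminaries}

Remove isolated vertices, and order the rest so that $a<z$ implies $d(a)\le d(z)$. Sums over $az$ run over edges with $a<z$. For such an edge, put
\[
g=g(az)=1-\frac{d(a)}{d(z)},\qquad q=q(az)=\frac{g^2}{1-g}.
\]
Let $\mathcal T$ be the set of ordered triples $(z,a,c)$ which form a triangle with largest vertex $z$. Each triangle appears twice in $\mathcal T$, and in sums over $\mathcal T$ the letters $g$ and $q$ refer to the edge $az$. Finally, let
\[
P=\sum_b\frac1{d(b)}\,\bigl|\{(a,y)\in N(b)^2: ay\notin D\}\bigr|,
\]
where pairs with $a=y$ are included.

\begin{lemma}\label{lem:identities}
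We have
\begin{align*}
\Phi&=P+\sum_{az}q,\\
e(D)&=\frac P2+3\Psi+\sum_{\mathcal T}\frac{g+q}{d(z)},\\
\Xi&\ge2|S|-\sum_{az}2\pi(a)g-\sum_ad(a)\pi(a)\bigl(\sigma(a)-\pi(a)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
An edge $az$ has $|N(z)\setminus N(a)|-|N(a)\setminus N(z)|=d(z)-d(a)$. So it contributes $(d(z)-d(a))(1/d(a)-1/d(z))=q$ to $\Phi-P$.

Splitting the pairs in each $N(b)^2$ into adjacent and non-adjacent ones gives
\[
2e(D)=P+2\sum_T\sum_{b\in T}\frac1{d(b)}.
\]
The second identity follows, as $1/d(a)-1/d(z)=(g+q)/d(z)$.

For the third statement, put
\[
\xi(v)=\sum_{z\in N(v)}\frac1{\max\{d(v),d(z)\}}=1-\frac1{d(v)}\sum_{z\in N(v),\,z>v}g(vz).
\]
Since $\xi(v)\le1$, we have $\Xi\ge\sum_{(v\to u)\in S}(2\xi(v)-\pi(u))$. Now use that $\pi(a)d(a)$ edges of $S$ leave $a$ and $(\sigma(a)-\pi(a))d(a)$ enter it.
\end{proof}

\subsection{Paying for differences in degree}

If the vertices of a triangle have different degrees, then there are induced paths nearby. The next lemma makes this precise.

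\begin{lemma}\label{lem:paths}
We have
\[
\frac P2\ge\sum_bd(b)\Bigl(\sigma(b)-\frac{\sigma(b)^2}2\Bigr)+\sum_{\mathcal T}\frac{g-\sigma(z)+\sigma(a)(1-g)}{d(z)}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the set of quadruples $(b,a,y,c)$ with $a,y,c\in N(b)$, $ay\notin D$, and $ba,by\notin S$. Give such a quadruple the weight $1/d(b)^2$. Edges of $S$ lie in no triangles, so the total weight of $\mathcal Q$ is
\[
P-\sum_bd(b)\bigl(2\sigma(b)-\sigma(b)^2\bigr).
\]

Let $\mathcal Q_0$ consist of those $(z,a,y,c)\in\mathcal Q$ with $(z,a,c)\in\mathcal T$. Given $(z,a,c)\in\mathcal T$, the number of choices of $y$ is at least
\begin{align*}
|N(z)\setminus N(a)|-\sigma(z)d(z)&=d(z)-d(a)+|N(a)\setminus N(z)|-\sigma(z)d(z)\\
&\ge\bigl(g+\sigma(a)(1-g)-\sigma(z)\bigr)d(z).
\end{align*}
So it suffices to show that $\mathcal Q_0$ carries at most half the weight of $\mathcal Q$.

Send $(z,a,y,c)\in\mathcal Q_0$ to $(z,y,a,c)$ if $cy\notin D$, and to $(c,a,y,z)$ if $cy\in D$. Both images lie in $\mathcal Q$; in the second case $ca$ and $cy$ lie in triangles, so they are not in $S$. In an image of the first kind, the second and fourth entries are non-adjacent. In an image of the second kind they are adjacent, and the first entry is smaller than the fourth. So the map is an injection from $\mathcal Q_0$ to $\mathcal Q\setminus\mathcal Q_0$. It does not decrease weight, because $d(c)\le d(z)$.
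\end{proof}

\subsection{Two numerical inequalities}

For $0\le\pi\le\sigma\le1$, define
\[
F(\pi,\sigma)=\frac{\sigma^2}3-\pi(\sigma-\pi)+\frac{2\pi}7.
\]
This is nonnegative, since $\pi(\sigma-\pi)\le\sigma^2/4$.

\begin{lemma}\label{lem:vertex}
If $0\le\sigma\le1$ and $0\le t\le(1-\sigma)^2$, then
\[
0.96\Bigl(\sigma-\frac{\sigma^2}2\Bigr)-t\,(0.96\,\sigma-0.006)\ge\frac\sigma7+\frac{\sigma^2}3.
\]
\end{lemma}

\begin{proof}
It is enough to check the two extreme values of $t$. For $t=0$, the left side is at least $0.48\sigma\ge\sigma/7+\sigma/3$. For $t=(1-\sigma)^2$, it equals
\[
0.48\sigma^2+(1-\sigma)\bigl(0.96\sigma^2+0.006(1-\sigma)\bigr).
\]
The last factor is at least $\sigma/7$, because $(1/7+0.006)^2<4\cdot0.96\cdot0.006$. The bound follows, since $0.48-1/7>1/3$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $0\le\pi\le\sigma\le1$, $0\le g<1$, $q=g^2/(1-g)$ and $0\le\theta\le(1-\sigma)(1-g)$. Then
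\[
0.98q-2\pi g-\theta\bigl(q+0.04g-0.004-0.96\,\sigma(1-g)\bigr)+F(\pi,\sigma)\ge0.
\]
\end{lemma}

\begin{proof}
Again we only need the extreme values of $\theta$. Put $y=g-1/7$.

\textbf{Case 1} ($\theta=0$). The expression is $0.98q+\sigma^2/3-\pi(2y+\sigma-\pi)$, which is nonnegative if $y\le0$. For $y>0$, we use $\pi(2y+\sigma-\pi)\le(y+\sigma/2)^2$. It is then enough to prove
\begin{equation}\label{eq:case1}
0.98q\ge y^2+y\sigma-\sigma^2/12.
\end{equation}
If $y\le1/6$, the right side is at most $4y^2$, while
\[
0.98q\ge0.98(1+g)g^2\ge(1+y)\cdot\frac{4y}7\ge4y^2.
\]
If $y\ge1/6$, the right side of \eqref{eq:case1} is increasing in $\sigma\in[0,1]$, so it is at most $y^2+y-\frac1{12}\le g^2+\frac57g-\frac15$. Using $g^3\ge\frac23g^2-\frac19g$, we get
\[
(1-g)\Bigl(0.98q-g^2-\frac57g+\frac15\Bigr)=g^3+\Bigl(\frac57-0.02\Bigr)g^2-\frac{32}{35}g+\frac15\ge\frac43g^2-1.03g+\frac15.
\]
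This is positive, since $1.03^2<16/15$.

\textbf{Case 2} ($\theta=(1-\sigma)(1-g)$). We first claim that $(1-g)(q+0.04g-0.004)\le0.98q$, or equivalently
\[
0.04(1-g)(g-0.1)\le q(g-0.02).
\]
For $g\le0.02$, the left side is below $-0.003$ and the right side is above it. For $0.02\le g\le0.1$, the left side is nonpositive and the right side is nonnegative. For $g\ge0.1$, the right side is at least $0.8g^3$, and $20g^3+0.05+0.05\ge g$ by the AM--GM inequality. This proves the claim.

Write $\pi=p\sigma$ with $0\le p\le1$. By the claim, our expression is at least $\sigma$ times
\[
0.98q+0.96(1-\sigma)(1-g)^2-2py+\sigma\Bigl(\frac13-p(1-p)\Bigr).
\]
This is affine in $\sigma$, and at $\sigma=1$ it is nonnegative by Case 1. At $\sigma=0$, the inequalities $q\ge3g-1$ and $(1-g)^2\ge\frac34-g$ give
\[
0.98q+0.96(1-g)^2\ge\max\{0,\,1.98g-0.26\}\ge\max\{0,2y\}\ge2py.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:marked}]
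Let $X=0.98\,\Phi+3.02\,\Psi+\Xi-e(D)-2|S|$. Since $0.02\,\Psi=\sum_{\mathcal T}0.01/d(z)$, Lemma \ref{lem:identities} gives
\[
X\ge0.96\cdot\frac P2+\sum_{az}\bigl(0.98q-2\pi(a)g\bigr)-\sum_{\mathcal T}\frac{g+q-0.01}{d(z)}-\sum_ad(a)\pi(a)\bigl(\sigma(a)-\pi(a)\bigr).
\]
Substitute the bound of Lemma \ref{lem:paths}. The amount subtracted for a triple $(z,a,c)\in\mathcal T$ becomes
\begin{equation}\label{eq:split}
\frac{q+0.04g-0.004-0.96\,\sigma(a)(1-g)}{d(z)}+\frac{0.96\,\sigma(z)-0.006}{d(z)}.
\end{equation}
We assign the first term of \eqref{eq:split} to the edge $az$, and the second to the vertex $z$.

A vertex $z$ is the first entry of at most $(1-\sigma(z))^2d(z)^2$ triples. By Lemma \ref{lem:vertex}, the terms belonging to vertices add up to at least
\[
\sum_ad(a)\Bigl(\frac{\sigma(a)}7+\frac{\sigma(a)^2}3-\pi(a)\bigl(\sigma(a)-\pi(a)\bigr)\Bigr)=\sum_ad(a)F(\pi(a),\sigma(a)),
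\]
where we used $\sum_ad(a)\sigma(a)=2|S|=2\sum_ad(a)\pi(a)$.

An edge $az$ extends to a triple $(z,a,c)$ in at most $(1-\sigma(a))d(a)=(1-\sigma(a))(1-g)d(z)$ ways. By Lemma \ref{lem:edge}, the terms belonging to $az$ add up to at least $-F(\pi(a),\sigma(a))$. Each vertex $a$ is the smaller end of at most $d(a)$ edges, and $F\ge0$. Hence $X\ge0$.
\end{proof}

\end{document}
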